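\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{assumps}[theorem]{Assumptions}
\newtheorem{subsec}[theorem]{}

\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calO}{\mathcal O}
\newcommand{\calT}{\mathcal T}
\newcommand{\calV}{\mathcal V}
\newcommand{\Oq}{\calO_q}
\newcommand{\kx}{k^\times}
\newcommand{\Rhat}{\widehat R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fQ}{\mathfrak Q}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\prim}{prim}
\DeclareMathOperator{\Fract}{Fract}
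\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Primitive spectra as quotients of classical varieties]{Primitive spectra of quantized coordinate rings as quotients of classical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodearl conjectured that the primitive spectrum of a standard quantized coordinate ring of an affine variety $V$ is a topological quotient of $V$. The conjecture is proved for quantum matrices, quantum $GL_n$ and quantum $SL_n$, with arbitrary parameters and over any algebraically closed field. It is also proved for quantum semisimple groups and quantum Schubert cells (generic, or at the usual roots of unity), for quantum symplectic and Euclidean spaces, for CGL extensions, and for all cocycle twists of these algebras. The torus-equivariant form of the conjecture is shown to be false for quantum matrices at roots of unity of odd order.
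\end{abstract}

\maketitle

\section{Introduction}

The primitive ideals of a quantized coordinate ring $A$ of an affine variety $V$ fall into finitely many families, each parametrized by a classical variety. It has long been expected that the whole space $\prim A$, with its Zariski topology, is obtained from $V$ by identifying points. This was conjectured by Goodearl in two forms. In \cite[Part II]{G2}, the conjecture says that $\prim A$ is a topological quotient of $V$ whenever $A$ is one of the standard quantizations. In \cite[Conjecture 1.6]{G1}, the quotient map is also required to be equivariant for an appropriate group of automorphisms. Neither statement restricts the parameters.

Goodearl and Letzter \cite{GL2} constructed such maps for quantum tori, and for quantum affine spaces and toric varieties when $-1$ is not in the group generated by the parameters. Oh \cite{Oh} treated generic quantum symplectic and Euclidean spaces. The generic quantizations of $SL_2$, $GL_2$ and $SL_3$ are covered by the comparisons with Poisson spectra in \cite{G3} and \cite{Fry}. For a much wider class of algebras, Letzter \cite{Let} showed that $\prim A$ is a continuous image of some affine variety. The obstacle to going further is that one has to control inclusions between ideals in different families. Brown and Goodearl \cite{BG2} proposed to record these inclusions by finitely many varieties and morphisms, and did so in three cases. We also use finite data of this kind, although ours come from flat compactifications of the families rather than from central subalgebras.

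We prove the first form of the conjecture for the algebras listed in \S\ref{list} (Theorem \ref{main}). The list includes the quantized coordinate rings of $M_{m,n}$, $GL_n$ and $SL_n$ for all values of the parameters, and those of all simply connected semisimple groups, at roots of unity as well as generically. We then show that the second form is false, for the standard torus, for $n\times n$ quantum matrices ($n\ge2$) at every root of unity of odd order greater than $1$ (Theorem \ref{noequiv}). The quotient maps that we construct are not canonical. We make no claim about equivariance for generic parameters, or about the finer conjecture \cite[Conjecture 9.1]{G3} on Poisson spectra.

The proof has three steps. Valuations show that $\prim A$ is a topological quotient of a finite disjoint union of affine varieties of the correct dimension (Sections \ref{families} and \ref{reduction}). A commutative construction merges these varieties into one affine space, provided that some affine space already maps densely to $\prim A$ in a suitable way (Section \ref{grafting}). Such a map is then found with the help of a quantum torus containing $A$ (Section \ref{orders}).
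\medskip

The base field $k$ is algebraically closed, and its characteristic is unrestricted. Varieties are reduced but may be reducible, and in statements about sets or quotient topologies a variety stands for its set of $k$-points. We write $A_C=A\otimes_k C$, and $\dim A$ denotes classical Krull dimension.

\section{Maps out of affine space}\label{grafting}

This section is purely commutative. Put $R=k[x_1,\dots,x_N]$. Given a nonconstant $F\in R$, we write $D$ for its zero set and $\Rhat$ for the $F$-adic completion of $R$, and we regard $D$ also as a closed subset of $\spec\Rhat$.

\begin{lemma}\label{hypersurface}
Let $W$ be a smooth affine variety of pure dimension $N$, and let $E\ne\varnothing$ be the zero set of a non-zero-divisor $b\in\calO(W)$. There exist $F$ and a morphism $\psi_0:\spec\Rhat\to W$ such that $\psi_0^{-1}(E)=D$ and $D\to E$ is quasi-finite and surjective.
\end{lemma}

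\begin{proof}
Fix $w\in E$, and work in the component of $W$ containing $w$. Gabber's presentation lemma \cite[Theorem 3.1.1]{CHK} gives a morphism $(\varphi,v):W\to\Aff^{N-1}\times\Aff^1$ and a polynomial $g$ on $\Aff^{N-1}$ with $g(\varphi(w))\ne0$, having the following properties. The map $\varphi$ is finite on $E$, and $(\varphi,v)$ is \'etale along $E_g:=E\cap\{g\varphi\ne0\}$ and embeds $E_g$ as a closed subvariety of $\{g\ne0\}\times\Aff^1$.

Set $v'=v+1/g$. Take a monic equation of degree $d$ for $v|_E$ over $k[\varphi]$, multiply it by $g^d$, and substitute $gv=gv'-1$. This shows that $1\in g\,k[\varphi,v']$ on $E_g$. Hence $(\varphi,v')$ embeds $E_g$ as a closed hypersurface in $\Aff^N$. Being \'etale along $E_g$, it identifies the completions along $E_g$ and along this hypersurface. Finitely many sets $E_g$ cover $E$, so it remains to make the hypersurfaces disjoint.

Let $D_1=\{F_1=0\}$ and $D_2$ be hypersurfaces. Place the origin off $D_1$, choose $p\notin D_2$, and put $\Phi(x)=p+F_1(x)x$. For $z\ne0$, the fiber of $\Phi$ over $p+z$ consists of the points $\lambda z$ with $\lambda F_1(\lambda z)=1$, so it is finite and nonempty. Thus $\Phi^{-1}(D_2)$ is a hypersurface, disjoint from $D_1$, which maps quasi-finitely onto $D_2$, and $\Phi$ induces a morphism between the completions. Since the completion along a disjoint union is the product of the completions, the lemma follows by induction.
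\end{proof}

The next lemma is a form of Tougeron's implicit function theorem \cite{Tou}.

\begin{lemma}\label{newton}
In the situation of Lemma {\rm\ref{hypersurface}}, suppose that $W$ has \'etale coordinates $z_1,\dots,z_N$ and that $c:W\setminus E\to\Aff^N$ is \'etale. There is an integer $m$ with the following property. If $u\in R[F^{-1}]^N$ and $u\equiv\psi_0^*c$ modulo $F^m\Rhat^N$, then $u=\psi^*c$ for a flat morphism $\psi:\spec\Rhat\to W$ such that $\psi^{-1}(E)=D$ and $\psi|_D=\psi_0|_D$.
\end{lemma}

\begin{proof}
The elements $t=\psi_0^*b$ and $F$ generate ideals with the same radical. Choose $e$ so that $b^e$ clears the denominators of $c$ and of the inverse of its Jacobian matrix. The Hasse derivatives $\partial^\alpha c$ with respect to $z$ then have denominator $b^{e+|\alpha|}$. Put $a=2e+3$. For $\eta\in\Rhat^N$, Taylor's formula defines a morphism $\psi$ with $\psi^*z=\psi_0^*z+t^a\eta$. It agrees with $\psi_0$ on $D$, and $\psi^*b$ is $t$ times a unit. If $J$ is the pullback of the Jacobian matrix under $\psi_0$, the equation $\psi^*c=u$ reads
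$$\eta=t^{-a}J^{-1}(u-\psi_0^*c)-\sum_{|\alpha|\ge2}t^{a|\alpha|-a}J^{-1}\psi_0^*(\partial^\alpha c)\,\eta^\alpha .$$
The first term lies in $\Rhat^N$ when $m$ is large. The coefficients in the sum lie in $t\Rhat^N$ and tend to zero. The right hand side is therefore a $t$-adic contraction, and it has a fixed point.

All closed points of $\spec\Rhat$ lie on $D$. At each of them, $\psi$ gives a map of regular local rings of dimension $N$ whose closed fiber has dimension zero. Hence $\psi$ is flat.
\end{proof}

\begin{lemma}\label{onto}
Given $u_0\in R[F^{-1}]^N$ and $m>0$, there is some $u\equiv u_0$ modulo $F^mR^N$ which restricts to an open surjection from an open subset of $\Aff^N\setminus D$ onto $\Aff^N$.
\end{lemma}

\begin{proof}
Let $d=\deg F$, and let $F^h$ be the homogenization of $F$. Choose affine coordinates so that $F(0)\ne0$ and the top form $F_d$ vanishes at no coordinate point. Put $\Omega=\{F^h\ne0\}\subseteq\PP^N$. For a large integer $n$ prime to the characteristic, the formula
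$$\Theta_\tau=\bigl[\,x_0^{n(d+1)}\;:\;(F^hx_i)^n+\tau\,x_0^{n(d+1)}u_{0,i}\ \ (1\le i\le N)\,\bigr]$$
defines a morphism $\Aff^1\times\Omega\to\PP^N$, because the terms involving $\tau$ vanish where $x_0=0$.

We claim that $\Theta_0$ is quasi-finite and surjective. It is the composite of the map $[x_0^{d+1}:F^hx_i]$ with the coordinatewise $n$-th power map. The first map is $x\mapsto F(x)x$ on the affine part and is the identity at infinity. By the computation of fibers in Lemma \ref{hypersurface}, it is quasi-finite and omits only the zeros of $F_d$ at infinity. No fiber of the power map consists of such zeros. For if $F_d(a_1\zeta_1,\dots,a_N\zeta_N)=0$ for all $n$-th roots of unity $\zeta_i$, then this polynomial in the $\zeta_i$ is zero because $d<n$, and so $F_d$ vanishes at a coordinate point. This proves the claim.

The map $(\tau,x)\mapsto(\tau,\Theta_\tau(x))$ is flat, hence open, on its quasi-finite locus. The image of that locus contains $\{0\}\times\PP^N$. As $\PP^N$ is complete, the image contains $\{\tau\}\times\PP^N$ for some $\tau\ne0$. Take $u_i=u_{0,i}+\tau^{-1}(Fx_i)^n$.
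\end{proof}

If $g:V\to X$ is a map from a variety to a set, $Z$ is a variety and $Y\subseteq Z\times X$, we write $Y_g$ for the preimage of $Y$ in $Z\times V$.

\begin{proposition}\label{graft}
Let $X$ be a set, $W$ a variety of pure dimension $N$, and $\sigma:\Aff^N\to X$ and $\rho:W\to X$ maps. Assume that $\rho=\sigma c$ on a dense open subset $U$, for a quasi-finite morphism $c:U\to\Aff^N$. Then there is a map $\pi:\Aff^N\to X$, with image $\sigma(\Aff^N)\cup\rho(W)$, such that for all $Z$ and all $Y\subseteq Z\times X$,
$$Y_\pi\text{ is closed}\quad\iff\quad Y_\sigma\text{ and }Y_\rho\text{ are closed}.$$
\end{proposition}

\begin{proof}
The condition on $Y_\rho$ is unchanged if we replace $W$ by a proper surjective cover, by the disjoint union of an open cover, or by its image under a universal homeomorphism. So we may take $W$ to be a disjoint union of irreducible affine varieties. Intersecting their coordinate rings with the separable closure of $k(c)$, we make $c$ generically \'etale. By \cite[Theorem 4.1]{dJ}, $W$ has a smooth, proper, generically \'etale cover. We may thus assume that $W$ is smooth and affine with \'etale coordinates, that $c$ is \'etale, and that $E=W\setminus U$ is the zero set of a non-zero-divisor. If $E$ is empty, take $\pi=\sigma$.

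Otherwise, the three lemmas provide $D$, $\psi$ and $u=\psi^*c$, where $u$ has the property in Lemma \ref{onto}. Define
$$\pi=\sigma u\ \text{ on }\Aff^N\setminus D,\qquad\pi=\rho\psi\ \text{ on }D.$$
This map has the stated image. If $Y_\pi$ is closed then so is $Y_\sigma$, because $u$ restricts to a flat surjection. Assume from now on that $Y_\sigma$ is closed.

Let $C_1\subseteq Z\times\Aff^N$ and $C_2\subseteq Z\times W$ be the closures of the preimages of $Y_\sigma$ under $\id\times u$ and $\id\times c$. Then $Y_\pi$ is closed if and only if $Y_\pi\cap(Z\times D)$ is closed and contains $C_1\cap(Z\times D)$. The same criterion holds for $Y_\rho$, with $E$ and $C_2$. Now $\spec\Rhat$ is flat over both $\Aff^N$ and $W$, and closures of locally closed sets commute with flat pullback. Since $u=\psi^*c$, the sets $C_1$ and $C_2$ have the same preimage in $Z\times\spec\Rhat$. Hence $C_1\cap(Z\times D)$ is the preimage of $C_2\cap(Z\times E)$. Finally, $Z\times D\to Z\times E$ is surjective, and it is open by flatness of $\psi$. The two criteria are therefore equivalent.
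\end{proof}

\section{Families of ideals}\label{families}

We now introduce the algebras to be studied, and show that the closure of a family of their primitive ideals is detected by valuations.

\begin{definition}\label{asc}
An algebra $A$ is \emph{almost skew-commutative} if it has generators $u_1,\dots,u_m$, with assigned positive integer degrees, and there are $q_{ij}\in\kx$ such that each $u_iu_j-q_{ij}u_ju_i$ is a linear combination of words of degree less than $\deg u_i+\deg u_j$.

Let $A_{\le n}$ be the span of the words of degree at most $n$. The associated graded algebra is a factor of a quantum affine space, so $A_C$ is noetherian for every commutative noetherian $C$. Order the monomials $u^\alpha$ by degree and then lexicographically.

We shall use \emph{generic freeness}: if $C$ is a commutative domain and $J$ is a one-sided ideal of $A_C$, then $A_C/J$ becomes free after inverting a nonzero element of $C$. Indeed, the monomials filter $A_C/J$ with factors $C/\mathfrak a_\alpha$, where $\mathfrak a_\alpha\subseteq\mathfrak a_{\alpha+\beta}$, and by Dickson's lemma some nonzero element lies in all the nonzero $\mathfrak a_\alpha$. The same applies to $A[x]$, so $A$ satisfies the Nullstellensatz \cite[Chapter 9]{MR}. Thus $A$ is a Jacobson ring, and each primitive ideal $P$ is \emph{rational}, meaning that $Z(\Fract A/P)=k$ \cite[Lemma II.7.15]{BG}.
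\end{definition}

\begin{definition}
A \emph{family} over a variety $S$ is a quasi-coherent ideal $I$ of $A\otimes\calO_S$ such that the quotient is flat over $S$. For a field $L\supseteq k$ and $s\in S(L)$, it has a fiber $I_s\subseteq A_L$. For an irreducible subvariety $Y\subseteq S_L$ with generic point $\eta$, put
$$P(Y)=I_\eta\cap A_L .$$
If $Y$ is defined over $k$, then $P(Y_L)=P(Y)_L$, as one sees by tensoring the embedding $A/P(Y)\to A_{k(Y)}/I_\eta$ with $L$.

A map $\sigma$ from a variety $V$ to the set of ideals of $A$ has \emph{closed graph} if $\{(v,a)\mid a\in\sigma(v)\}$ meets each $V\times A_{\le n}$ in a closed set.
\end{definition}

\begin{lemma}\label{closed}
Let $A$ be almost skew-commutative and let $I$ be a family over $S$.

{\rm(a)} The map $s\mapsto I_s$ has closed graph. If $Y\subseteq S$ is irreducible, $P(Y)$ is the intersection of the $I_s$ over any dense subset of $Y(k)$.

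{\rm(b)} There is a closed subvariety $\Inc\subseteq S\times S$ whose points over any field are the pairs $(s,s')$ with $I_s\subseteq I_{s'}$.

{\rm(c)} If $S$ is irreducible, the restriction of $I$ to some dense open subset extends to a family over a projective compactification of that subset.
\end{lemma}

\begin{proof}
Let $a$ be a local section of $A\otimes\calO_S$, and let $x$ be a scheme point. If $a(x)\in I_x$, the same holds on the closure of $x$, because a flat module over a domain is torsionfree. If $a(x)\notin I_x$, the same holds on a dense open subset of the closure of $x$, by generic freeness. So the condition $a(x)\in I_x$ is closed. Applied to $I$ and to its pullbacks to $S\times A_{\le n}$ and $S\times S$, this gives (a) and (b).

(c) This is an instance of the projectivity of Hilbert schemes (cf.~\cite{AZ}); we give a direct argument. Let $\widetilde A=\bigoplus A_{\le n}h^n$ be the Rees algebra. For a graded left ideal of $\widetilde A_\kappa$, with $\kappa$ a field, call a monomial in $h$ and the homogenized generators \emph{leading} if it is congruent modulo that ideal to a combination of smaller monomials of the same degree. The leading monomials form a monomial ideal, and the others give a basis of the quotient.

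Let $K=k(S)$, and let $\widetilde I\subseteq\widetilde A_K$ be the homogenization of the generic fiber $I_\eta$. For each valuation ring $\calV$ of $K/k$, the reduction of $\widetilde I\cap\widetilde A_\calV$ is a graded ideal with the same Hilbert function as $\widetilde I$. Antichains of monomial ideals are finite \cite{Mac}, so only finitely many leading ideals occur. They are all generated in degrees at most some $e$.

Let $S'$ be a projective model of $K$ on which the subspaces $\widetilde I_n$, for $n\le e$, extend to subbundles. Let $C$ be a local ring of $S'$, let $J\subseteq\widetilde A_C$ be the left ideal generated by these subbundles, and choose $\calV$ dominating $C$. The reductions of $J$ and of $\widetilde I\cap\widetilde A_\calV$ agree in degrees up to $e$, so they have the same leading ideal and are equal. By Nakayama's lemma, $(\widetilde A_C/J)_n$ is generated by $\dim_K(\widetilde A_K/\widetilde I)_n$ elements. Their images span $(\widetilde A_K/\widetilde I)_n$, so they are independent. Thus $(A_{\le n})_C/(I_\eta\cap(A_{\le n})_C)$ is free for all $n$, and $I_\eta\cap(A\otimes\calO_{S'})$ is the required family.
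\end{proof}

\begin{assumps}\label{assume}
Until the end of Section \ref{reduction}, $A$ is almost skew-commutative, and $I$ is a family over a variety $S$ such that for every field $L\supseteq k$:
\begin{enumerate}
\item For $s\in S(L)$, the ideal $I_s$ is prime and $Z(\Fract A_L/I_s)=L$.
\item The map $Y\mapsto P(Y)$ is a bijection from the set of irreducible closed subsets of $S_L$ to $\spec A_L$.
\end{enumerate}
These assumptions pass to factor algebras, with $S$ replaced by a closed subvariety. They also pass to $\calO(Z)\otimes A$ for an affine variety $Z$, with $S$ replaced by $Z\times S$; to check (2), work over the residue field of each point of $Z_L$.

We may replace $S$ by the disjoint union of the parts of a locally closed partition. By Lemma \ref{closed}(c), we may thus assume that $S$ is dense and open in a disjoint union $S^+$ of irreducible projective varieties, and that $I$ is a family over $S^+$. We take $\Inc$ inside $S^+\times S^+$.
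\end{assumps}

\begin{lemma}\label{martindale}
{\rm(a)} Let $Q$ be a prime ideal of $A_\kappa$ with $Z(\Fract A_\kappa/Q)=\kappa$, and let $C$ be a commutative $\kappa$-algebra. Any prime $\fQ$ of $A_C$ lying over $Q$ is generated by $Q$ and $\fQ\cap C$.

{\rm(b)} The primitive ideals of $A$, the rational primes of $A$, and the ideals $I_s$ for $s\in S(k)$ are the same.
\end{lemma}

\begin{proof}
(a) Work modulo $Q$, and let $\sum a_i\otimes c_i\in\fQ$ with the $a_i$ linearly independent. By \cite[Theorem 2.3.3]{BMM}, some operator $x\mapsto\sum r_jxr'_j$ kills $a_2,a_3,\dots$ but not $a_1$. So $a\otimes c_1\in\fQ$ for some $a\ne0$, and $c_1\in\fQ$ because $\fQ$ is prime. The other $c_i$ are treated in the same way.

(b) If $P(Y)$ is rational, then $I_\eta=P(Y)_{k(Y)}$ by (a). The family is then constant on $Y$ by flatness, so $Y$ is a point. Conversely, let $s\in S(k)$, and let $Y_1,\dots,Y_n$ be the components of the closure of the set of points whose ideals are primitive and contain $I_s$. Since $A$ is Jacobson, $I_s=\bigcap P(Y_i)$. Hence $I_s=P(Y_i)$ for some $i$, so $Y_i=\{s\}$ and $I_s$ is primitive.
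\end{proof}

From now on we identify $\prim A$ with $S(k)$ as a set. Chevalley's argument for extending places works for prime ideals in the following form.

\begin{lemma}\label{chevalley}
Let $Q$ be a prime ideal of a ring $B$, and let $z$ be a central unit in a ring containing $B$. Then $QB[z]\cap B=Q$ or $QB[z^{-1}]\cap B=Q$.
\end{lemma}

\begin{proof}
If not, there are $a,b\in B\setminus Q$ with $a=\sum_{i=1}^nq_iz^i$ and $b=\sum_{j=1}^mq'_jz^{-j}$, where $q_i,q'_j\in Q$. Take $n$ and $m$ minimal; by symmetry, assume $n\ge m$. Choose $r\in B$ with $arb\notin Q$. Then
$$arb=\sum_{i<n}q_irb\,z^i+\sum_jq_nrq'_j\,z^{n-j}.$$
After moving the constant term to the left, this contradicts the choice of $n$.
\end{proof}

By a \emph{valued field} we mean a field $L$ with a valuation ring $\calV\supseteq k$; its maximal ideal and residue field are denoted $\fm$ and $\kappa$. For an ideal $J$ of $A_L$, let $\overline J$ be the image of $J\cap A_\calV$ in $A_\kappa$. A point $s\in S^+(L)$ specializes to a point $\bar s\in S^+(\kappa)$, and flatness gives $\overline{I_s}=I_{\bar s}$.

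\begin{proposition}\label{down}
Let $L$ be an algebraically closed, nontrivially valued field, and let $s\in S(\kappa)$.

{\rm(a)} If $Y\subseteq S_L$ is irreducible and locally closed, and $\overline{P(Y)}\subseteq I_s$, then $\overline{I_{s'}}\subseteq I_s$ for some $s'\in Y(L)$.

{\rm(b)} If $J$ is an ideal of $A_L$ with $\overline J\subseteq I_s$, then there is $s'\in S(L)$ with $J\subseteq I_{s'}$ and $\overline{I_{s'}}\subseteq I_s$.
\end{proposition}

\begin{proof}
(a) Let $M=L(Y)$, and let $\eta\in Y(M)$ be the generic point. For a ring $C$ between $\calV$ and $M$, let $B_C$ be the image of $A_C$ in $A_M/I_\eta$. By hypothesis, the preimage of $I_s$ in $A_\calV$ gives a prime $Q$ of $B_\calV$. Choose $C$ maximal such that $QB_C\cap B_\calV=Q$, and then an ideal $\fQ$ of $B_C$ maximal among those lying over $Q$. This ideal is prime, and Lemma \ref{chevalley} shows that $C$ is a valuation ring of $M$.

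Put $\fp=\fQ\cap C$. The valuation ring $C_\fp$ dominates $\calV$. By Lemma \ref{martindale}(a), applied to $C/\fm C$, the reduction of $I_\eta$ with respect to $C_\fp$ is contained in the extension of $I_s$. In other words, $(\bar\eta,s)\in\Inc$. The existence of a point $s'$ of $Y$ with $(\overline{s'},s)\in\Inc$ is an existential statement about valued fields, with parameters in $L$. By Robinson's theorem \cite{Rob}, $L$ is existentially closed in every valued extension. So such a point exists over $L$.

(b) The ideal $J$ contains a product of primes $P_i\supseteq J$, and then $\overline J$ contains the product of the $\overline{P_i}$. Since $I_s$ is prime, it contains some $\overline{P_i}$. Write $P_i=P(Y)$ and apply (a); by flatness, $P(Y)\subseteq I_{s'}$.
\end{proof}

\section{Reduction to one dominant family}\label{reduction}

In this section we cover $\prim A$ by finitely many varieties to which Proposition \ref{graft} applies. A \emph{specialization} consists of an algebraically closed valued field $L$ and points $s'\in S(L)$, $s\in S(\kappa)$ with $\overline{I_{s'}}\subseteq I_s$. The first lemma bounds the number of parameters on which a specialization depends.

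\begin{lemma}\label{count}
Every specialization is defined over an algebraically closed subfield $L'\subseteq L$ such that $\trdeg_kL'\le\dim A/(I_{s'}\cap A)$, and such that the valuation is nontrivial on $L'$ unless $s=\overline{s'}$.
\end{lemma}

\begin{proof}
Let $Y\subseteq S^+$ be the closure of the image of $s'$. Put $y=\overline{s'}$, $d=\dim Y$, $n=\dim A/P(Y)$ and $e=\trdeg_{k(y)}k(y,s)$. Let $Z\subseteq\Inc$ be the closure of $(y,s)$ in $Y\times S$. Take a general $k$-point $(y_0,s_0)$ of $Z$, and let $Z'\subseteq S$ be a component through $s_0$ of the fiber over $y_0$. Then $\dim Z'\ge e$ and $I_{y_0}\subseteq P(Z')$, so a chain of primes of length $e$ starts at $P(Z')$.

Suppose that $y$ is generic in $Y$. Then $y_0\in S$, and there is a chain of length $d$ from $P(Y)$ to $I_{y_0}$. So $d+e\le n$. If moreover $s\ne y$, then $s_0\ne y_0$, whence $I_{y_0}\ne P(Z')$ and $d+e<n$.

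Suppose that $y$ is not generic, in which case the valuation is nontrivial on $k(s')$. Choose an irreducible closed curve $C\subseteq Y$ through $y_0$ which meets $S$. There is a chain of length $d-1$ from $P(Y)$ to $P(C)$. If $P(C)$ were equal to $I_{y_0}$, then the generic fiber of $I$ on $C$, taken modulo $P(C)$, would have zero reduction at a place over $y_0$ and so would be zero. The family would then be constant on $C$, contrary to Assumptions \ref{assume}. Thus $P(C)\subsetneq P(Z')$, and again $d+e\le n$.

Adjoin to $k(s')$ lifts of a transcendence basis of $k(y,s)$ over $k(y)$. If $y$ is generic and $s\ne y$, adjoin also a nonzero element of $\fm$, when there is one. The algebraic closure of the resulting field is $L'$. To ensure that $\fm\ne0$, we require from now on, as part of the definition of a specialization, that the valuation on $L$ be nontrivial.
\end{proof}

\begin{definition}\label{chart}
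Assume that $A$ is prime, and let $S_0$ be the component of $S$ with $P(S_0)=0$. Fix $N\ge\dim A$, a dense open set $U\subseteq\Aff^N$, and a dominant morphism $f:U\to S_0$. A \emph{chart} is an irreducible affine variety $W$ of dimension $N$, together with closed subvarieties $W=W_0\supsetneq W_1\supseteq\dots\supseteq W_{n+1}=\varnothing$ and morphisms $g_j:W_j\to S^+$ for $j\le n$, such that
\begin{enumerate}
\item $g_j(W_j\setminus W_{j+1})\subseteq S$;
\item $(g_j,g_{j+1})$ maps $W_{j+1}$ into $\Inc$;
\item $g_0=fc$ for a dominant rational map $c$ from $W$ to $\Aff^N$.
\end{enumerate}
For a field-valued point $w$ of $W_j\setminus W_{j+1}$, put $\rho(w)=g_j(w)$. By (2), the graph of $\rho:W\to\prim A$ is the union of the graphs of the maps $w\mapsto I_{g_j(w)}$ on the $W_j$, so it is closed. The chart \emph{lifts} a specialization if there is $\gamma\in W(\calV)$ with $\rho(\gamma)=s'$ and $\rho(\bar\gamma)=s$.
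\end{definition}

\begin{lemma}\label{charts}
There is a finite set of charts such that each specialization is lifted by one of them.
\end{lemma}

\begin{proof}
Being a specialization, and being lifted by a given chart, are first-order conditions in the language of valued fields, with constants for $k$ and for coordinates of $s'$ and $s$. By the compactness theorem, it suffices to lift one specialization by one chart, and we may assume that $\trdeg_kL$ is infinite.

Take $L'$ as in Lemma \ref{count}. Enlarge it inside $L$ to have transcendence degree $N$ if $I_{s'}\cap A=0$, and $N-1$ otherwise. The valuation ring $\calV'=\calV\cap L'$ has finitely many primes $0=\mathfrak q_0\subset\dots\subset\mathfrak q_b$, and their residue fields $L_j$ are algebraically closed. Let $y_j\in S^+(L_j)$ be the point to which $s'$ specializes. Put $s_0=s'$ and $s_b=s$; these agree if $b=0$. For $j=b-1,\dots,1$, apply Proposition \ref{down}(b) to the ideal $I_{y_j}$ and the valuation on $L_j$ with residue field $L_{j+1}$. We obtain $s_j\in S(L_j)$ with $I_{y_j}\subseteq I_{s_j}$, such that
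\begin{equation}\label{chain}
\overline{I_{s_j}}\subseteq I_{s_{j+1}}\qquad\text{for all }j\ge0.
\end{equation}

We next arrange that the chain begins at $f(c)$, for a point $c$ with algebraically independent coordinates. If $I_{s'}\cap A=0$, then $s'$ is generic in $S_0$, and such a $c\in U(L')$ exists because $\trdeg_kL'=N$. Put $L''=L'$ and $\calV''=\calV'$ in this case. Otherwise, let $L''$ be the algebraic closure of $L'(t)$, with a $t$-adic valuation. Proposition \ref{down}(a), applied to a dense open subset of $S_0$ contained in $f(U)$, gives $c\in U(L'')$ with $\overline{I_{f(c)}}\subseteq I_{s'}$. All points sufficiently close to $c$ have the same property. No ball in $L''$ lies in a proper subfield, so we can choose the coordinates of $c$ one at a time to be algebraically independent over $k$. Let $\calV''$ be the composite of the $t$-adic valuation ring with $\calV'$, and put $f(c)$ at the start of the chain.

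After renumbering, $\calV''$ has primes $0=\fp_0\subset\dots\subset\fp_n$, and there are points $s_j$ over their residue fields which satisfy \eqref{chain}. Choose $F_j\in\fp_j\setminus\fp_{j-1}$, and put $F_0=0$ and $F_{n+1}=1$. Then $\fp_j$ is the radical of $F_j\calV''$, the element $F_{j+1}$ divides $F_j$, and $(\calV''/\fp_j)[F_{j+1}^{-1}]$ is the residue field at $\fp_j$. Since $S^+$ is projective, $s_j$ extends to a morphism $g_j:\spec\calV''/\fp_j\to S^+$. These morphisms satisfy (1)--(3) of Definition \ref{chart} on $\spec\calV''$.

Now $\calV''$ is the directed union of its affine subalgebras $C$, and $\calV''/\fp_j$ is the direct limit of the rings $C/\sqrt{F_jC}$. The morphisms $g_j$ and conditions (1)--(3) are of finite presentation, so they descend to a sufficiently large $C$. Then $\spec C$ is a chart, and the map $C\to\calV''\to\calV'\subseteq\calV$ lifts the given specialization.
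\end{proof}

\begin{theorem}\label{general}
Impose Assumptions {\rm\ref{assume}}. Let $\sigma:\Aff^M\to\prim A$ be a map with closed graph which agrees on a dense open set $U$ with a morphism $f:U\to S$. Let $P$ be the prime ideal corresponding to the closure of $f(U)$, and let $N\ge\dim A/P$. Then there is a map $\pi:\Aff^N\to\prim A/P$ such that
$$\id\times\pi:Z\times\Aff^N\longrightarrow\prim\bigl(\calO(Z)\otimes A/P\bigr)$$
is a topological quotient map for every affine variety $Z$.
\end{theorem}

\begin{proof}
All values of $\sigma$ contain $P$, so we may assume that $P=0$ and that $f$ is a dominant map to $S_0$. Note that $\dim S_0\le N$. We may also assume that $M=N$, by adding variables or by restricting repeatedly to general hyperplanes.

Let $W$ be the disjoint union of the charts from Lemma \ref{charts}. The map $\rho:W\to\prim A$ is surjective, since constant specializations are lifted. Let $\pi$ be given by Proposition \ref{graft}. If $Y$ is closed in $\prim(\calO(Z)\otimes A)$, then $Y_\sigma$ and $Y_\rho$ are closed because $\sigma$ and $\rho$ have closed graphs, and so $Y_\pi$ is closed. It remains to show that $Y$ is closed whenever $Y_\rho$ is.

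If $Y_\rho$ is closed, then $Y$ is constructible in $Z\times S$. Let $(z,s)$ lie in the closure of $Y$ in the primitive spectrum. Its ideal contains $P(Y_1)$ for some irreducible locally closed subvariety $Y_1\subseteq Y$. Apply Proposition \ref{down}(a) to $\calO(Z)\otimes A$, with $L$ the algebraic closure of $k(t)$ and $\kappa=k$. We get $(z',s')\in Y_1(L)$ whose ideal reduces into that of $(z,s)$. Intersecting with $\calO(Z)$ and with $A$, we see that $z'$ is a $\calV$-point of $Z$ which specializes to $z$, and that $\overline{I_{s'}}\subseteq I_s$. Let $\gamma\in W(\calV)$ lift this specialization. The generic point of $(z',\gamma)$ lies in the preimage of $Y_1$, which is a constructible subset of the closed subvariety $Y_\rho$. Hence $(z,\bar\gamma)\in Y_\rho$, and $(z,s)\in Y$.
\end{proof}

\section{Cocycle twists}\label{twists}

Here we verify Assumptions \ref{assume} for a class of algebras that allows generic parameters, roots of unity, and mixtures of the two. All gradings are by the character group of a torus $H$, unless stated otherwise. A \emph{twist} of a graded algebra is a twist by a normalized $2$-cocycle on this group \cite{AST}. Twisting does not change the graded ideals, the graded primes, or the homogeneous units.

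\begin{lemma}\label{pieces}
Let $A$ be almost skew-commutative. Let $R_1,\dots,R_n$ be Ore localizations of factor algebras of $A$, whose centers $C_i$ are affine domains. Suppose that
\begin{enumerate}
\item contraction gives a bijection $\bigsqcup\spec R_i\to\spec A$;
\item $R_i\otimes_{C_i}L$ is simple for every homomorphism from $C_i$ to a field $L$;
\item $R_i$ and $R_i/AC_i$ are flat over $C_i$.
\end{enumerate}
Then Assumptions {\rm\ref{assume}} hold, with $S=\bigsqcup\spec C_i$ and with $I$ given by the kernels of the maps $A\otimes C_i\to R_i$.
\end{lemma}

\begin{proof}
By (3), $AC_i$ is flat and $I_s$ is the kernel of $A_L\to R_i\otimes_{C_i}L$. The target is a simple noetherian localization of $A_L/I_s$. Its center is a field $L_1$, and (2) applied to $L_1$ shows that $L_1\otimes_LL_1$ is a field. So $L_1=L$, which gives the first assumption.

A prime of $A_L$ comes from $(R_i)_L$ if and only if it contains the relevant ideal of $A$ and avoids the relevant Ore set. This depends only on its intersection with $A$, so (1) also holds over $L$. By (2), exactly one prime of $(R_i)_L$ lies over each prime of $(C_i)_L$. This gives the second assumption.
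\end{proof}

\begin{proposition}\label{param}
Let $B$ be a graded algebra which is almost skew-commutative with homogeneous generators. Suppose that $B$ has only finitely many graded primes, or that $B$ is PI. Then every twist $A$ of $B$ satisfies the hypotheses of Lemma {\rm\ref{pieces}}.
\end{proposition}

\begin{proof}
Clearly $A$ is almost skew-commutative. We use the fact that the ideals of a graded-simple ring correspond bijectively to those of its center \cite[Proposition II.3.8]{BG}.

Suppose that there are finitely many graded primes. For each of them, $J$, let $R$ be the localization of $A/J$ at its regular homogeneous elements. By \cite[Theorems II.2.13, II.8.4]{BG}, condition (1) holds, $R$ is graded-simple, and $C=Z(R)$ is a Laurent polynomial ring in homogeneous elements with $C_0=k$. All graded $C$-modules are free, which gives (3). For (2), it suffices to see that $R_L$ is graded-simple. In a nonzero graded ideal, take a nonzero homogeneous element $\sum r_i\otimes l_i$ of minimal length. We can arrange that $r_1=1$. Taking commutators then shows that all $r_i\in C_0=k$, so the element is a unit.

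Now suppose that $B$ is PI. By noetherian induction on a graded ideal $K$, we find localizations that account for the primes of $A$ containing $K$. Let $J$ be a minimal prime over $K$; it is graded. Choose a homogeneous element $c$ which lies in all the other minimal primes over $K$, and whose image in $B/J$ is nonzero and central. Put $B'=(B/J)[c^{-1}]$, and let $R=(A/J)[c^{-1}]$ be its twist. Then $R$ accounts for the primes over $K$ that do not contain $c$, and induction handles the rest. We are free to multiply $c$ by further nonzero homogeneous central elements of $B/J$. By the Artin--Procesi theorem and the Artin--Tate lemma \cite[Chapter 13]{MR}, we may therefore assume that $B'$ is Azumaya over an affine center $Z$ generated by homogeneous units.

For any homomorphism from $Z_0$ to a field $L$, the algebra $B'\otimes_{Z_0}L$ is Azumaya over a graded field. So it is graded-simple, and so is its twist $R\otimes_{Z_0}L$. We claim that the latter has center $C\otimes_{Z_0}L$, where $C=Z(R)$. An element $x$ of degree $\gamma$ is central in $R$ if and only if $xb=h_\gamma(b)x$ in $B'$ for all $b$, where $h_\gamma\in H$ is determined by the cocycle. If $h_\gamma$ moves a homogeneous unit of $Z$, there are no nonzero solutions, before or after base change. Otherwise $h_\gamma$ is $Z$-linear. The solutions then form the image of a separability idempotent of $B'$ acting on the twisted bimodule, and this image commutes with base change. The claim follows, and with it (2).

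Taking $L=\Fract Z_0$, we see that $C\otimes_{Z_0}L$ is a Laurent polynomial ring in homogeneous elements. After inverting an element of $Z_0$, we have $C=Z_0[\Gamma]$ for a lattice $\Gamma$ of degrees. A graded $C$-module is then flat if it is flat over $Z_0$, and this applies to $R$. The algebra $AC$ is a factor of $(A\otimes k[\Gamma])\otimes Z_0$. By generic freeness, we may assume that $AC/cAC$ is free over $Z_0$. Since $R=\bigcup c^{-n}AC$, the module $R/AC$ is filtered by copies of $AC/cAC$. This gives (3).
\end{proof}

\section{Subalgebras of quantum tori}\label{orders}

To use Theorem \ref{general}, we need a map from an affine space to $\prim A$ with large image. We start from a small one and enlarge it by one-parameter subgroups of $H$.

\begin{assumps}\label{torus}
In this section we assume:
\begin{enumerate}
\item $A$ is a twist of an algebra $B$ as in Proposition \ref{param}.
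\item $A$ is a graded subalgebra of a quantum torus $\calT$ whose generators $y_1,\dots,y_N$ are homogeneous elements of $A$.
\end{enumerate}
Then $\calT$ is the Ore localization of $A$ at the monomials in the $y_i$. Also $\dim A\le N$, because $A$ has GK-dimension $N$.
\end{assumps}

\begin{obs}\label{sigma}
The center of $\calT$ is a Laurent polynomial ring spanned by monomials, $\calT$ is free over it, and all ideals of $\calT$ are centrally generated. Let $\Sigma$ be the torus $\max Z(\calT)$, which we identify with $\max\calT$. The group $\TT=(\kx)^N$ rescales the $y_i$ and acts transitively on $\Sigma$, and $H$ acts through $\TT$. For $\fM\in\Sigma$, the ideal $p(\fM)=A\cap\fM$ is rational, hence primitive.

Both $\Sigma$ and the generic component $S_0$ of $S$ have function field $Z(\Fract A)$, so they share a dense open subset $\Sigma^\circ$. If $\fM\in\Sigma^\circ$ corresponds to $s\in S_0$, then $p(\fM)=I_s$. Indeed, $I_s\subseteq\fM$ by the definition of $I$, so the prime $I_s$ contains no monomial and is contracted from $I_s\calT$. For $z\in Z(\calT)$, choose a monomial $a\in A$ with $b=za\in A$. Then $b-z(s)a\in I_s$, and so $I_s\calT=\fM$.
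\end{obs}

\begin{definition}
Let $Y\subseteq\Sigma$ be an orbit of a subtorus of $\TT$, with $HY=\Sigma$. A \emph{seed with support $Y$} is a map $\sigma:\Aff^M\to\prim A$ with closed graph which agrees with $pf$ on a dense open set $U$, for some dominant morphism $f:U\to Y$.

A central monomial $z\in\calT$ is \emph{singular} if there are $a,b\in A$ and $Q\in\prim A$ with $b=z^{\pm1}a$, $b\in Q$ and $a\notin Q$.
\end{definition}

\begin{lemma}\label{grow}
If a singular central monomial $z$ is constant on the support $Y$ of a seed, then there is a seed whose support properly contains $Y$.
\end{lemma}

\begin{proof}
We may assume that $b=za$, with $a,b,Q$ as above. The map $g:H\times U\to\Sigma$ given by $g(\tau,x)=\tau f(x)$ is dominant. Choose a nonempty principal open set $\Omega=\{h\ne0\}$ of $H\times\Aff^M$, inside $H\times U$, which $g$ maps into $\Sigma^\circ$. Shrink it so that $g:\Omega\to S^+$ has homogeneous coordinates $g_i\in\calO(H\times\Aff^M)$ with no common zero on $\Omega$.

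Apply Proposition \ref{down}(a) to a dense open subset of $S_0$ inside $g(\Omega)$, over the algebraic closure of $k(t)$. Lift the resulting point to $\Omega$, complete a field of definition, and rename the uniformizer. We obtain $(\tau,x)\in\Omega(k((t)))$ such that $s'=g(\tau,x)$ satisfies $\overline{I_{s'}}\subseteq Q$. Since $b-z(s')a\in I_{s'}$, while $b\in Q$ and $a\notin Q$, the element $z(s')$ has positive valuation. Write $\tau=\nu(t)\tau_1$, with $\nu$ a cocharacter of $H$ and $\tau_1\in H(k[[t]])$. As $z$ is constant on $Y$, the cocharacter $\nu$ acts nontrivially on $z$. Thus $\nu(\kx)Y\supsetneq Y$.

Let $\tilde\tau$ and $\tilde x$ be the truncations of $\tau_1$ and $x$ modulo $t^m$. Define $\sigma'$ on $\Aff^1\times\Aff^M$ by
$$\sigma'(t,w)=\nu(t)\,\sigma\bigl(\tilde x(t)+t^mw\bigr)\quad(t\ne0),\qquad\sigma'(0,w)=\tau_1(0)^{-1}Q .$$
Its graph is closed over $\{t\ne0\}$. If $m$ is large, replacing $(\tau,x)$ by $(\nu(t)\tilde\tau,\tilde x+t^mw)$ does not change the lowest order term in $t$ of $h$, or of the vector $(g_i)$. So on some neighborhood of $\{t=0\}$, the map $\tilde\tau(t)\sigma'(t,w)$ agrees for $t\ne0$ with a morphism to $S^+$, and this morphism sends $\{t=0\}$ to $\overline{s'}$. Over this neighborhood, the graph of $\tilde\tau\sigma'$ is the union of the graph of that morphism with $\{t=0\}\times Q$, so it is closed. Hence $\sigma'$ is a seed with support $\nu(\kx)Y$.
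\end{proof}

\begin{proposition}\label{seedquot}
Suppose that $y_1,\dots,y_e$ are units of $A$. Suppose also that there is a seed such that each central monomial which is constant on its support either is singular or involves only $y_1,\dots,y_e$. Then $\prim A$ is a topological quotient of $(\kx)^e\times\Aff^{N-e}$.
\end{proposition}

\begin{proof}
By Lemma \ref{grow}, we may assume that the central monomials constant on the support $Y$ involve only $y_1,\dots,y_e$. Up to scalars they form a lattice $\Gamma$ of units of $A$, whose rank $d\le e$ is the codimension of $Y$. Since $HY=\Sigma$, the degree map is injective on $\Gamma$. Choose a $d$-dimensional subtorus $H'\subseteq H$ such that the degree map for $H'$ is still injective on $\Gamma$. Then $H'Y=\Sigma$.

Translate the seed by an element of $H$ so that $Y$ meets $\Sigma^\circ$, and put $P=P(Y\cap\Sigma^\circ)$. This prime has height at least $d$, so $\dim A/P\le N-d$. By Theorem \ref{general}, the primitive spectrum of $A'=\calO(H')\otimes A/P$ is a topological quotient of $H'\times\Aff^{N-d}$.

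The action of $H'$ gives a homomorphism $A\to A'$. It is injective because $H'Y=\Sigma$. It sends $\Gamma$ to scalar multiples of a group of characters of finite index. So $A'$ is generated as an $A$-module by finitely many central elements. For such an extension, contraction of primes satisfies lying over and going up, and a prime is primitive if and only if its contraction is \cite{RS}. Thus $\prim A'\to\prim A$ is continuous, closed and surjective. Finally, $t\mapsto t+t^{-1}$ is a finite map of $\kx$ onto $\Aff^1$, so $(\kx)^e\times\Aff^{N-e}$ maps finitely onto $H'\times\Aff^{N-d}$.
\end{proof}

Our initial seeds come from clearing denominators with a contracting action, a device used for commutative cones in \cite{Arz}.

\begin{definition}\label{contraction}
A \emph{contraction of type $(N,e)$} for a graded algebra $A$ consists of an embedding $A\subseteq\calT$ as in Assumptions \ref{torus}(2), an integer $r$ with $e\le r\le N$, and a $\ZZ$-grading of $\calT$ in which each $y_i$ has some degree $\omega_i$, with $\omega_1=\dots=\omega_r=0$. Writing $\calT'$ for the quantum torus on $y_1,\dots,y_r$, we require:
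\begin{enumerate}
\item $A\subseteq\calT'+\calT_{>0}$, and the projection $\varepsilon:A\to\calT'$ is surjective.
\item The $H$-degrees of $y_1,\dots,y_r$ are linearly independent.
\item $y_1,\dots,y_e$ are units of $A$. For $e<i\le r$, there is a graded factor algebra of $A$ in which $y_i$ is the only non-unit among $y_1,\dots,y_r$.
\end{enumerate}
A contraction for an algebra gives one for each of its twists.
\end{definition}

\begin{theorem}\label{contractquot}
If $A$ satisfies Assumptions {\rm\ref{torus}(1)} and has a contraction of type $(N,e)$, then $\prim A$ is a topological quotient of $(\kx)^e\times\Aff^{N-e}$.
\end{theorem}

\begin{proof}
Put $M=N-r$, and let $x\in(\kx)^M$ act on $\calT$ by fixing $y_1,\dots,y_r$ and setting
$$x\cdot y_{r+i}=x_i\,(x_1\cdots x_M)^{m\omega_{r+i}}\,y_{r+i},$$
where $m$ is large. The matrix of exponents has determinant $1+m\sum\omega_i\ne0$. So $(\kx)^M$ maps onto the subtorus $\TT'\subseteq\TT$ fixing $y_1,\dots,y_r$. For each of the finitely many generators $a$ of $A$, and hence for all $a\in A$, the element $x\cdot a$ is polynomial in $x$ and equals $\varepsilon(a)$ where $x_1\cdots x_M=0$.

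Fix $\fM\in\Sigma$ and a maximal ideal $\mathfrak n$ of $\calT'$ containing $\fM\cap\calT'$. Put $\sigma(x)=p(x^{-1}\fM)$ for $x\in(\kx)^M$, and $\sigma(x)=\varepsilon^{-1}(\mathfrak n)$ for all other $x\in\Aff^M$. The graph of $\sigma$ is the union of the closed sets $\{(x,a)\mid x\cdot a\in\fM\}$ and $\{x_1\cdots x_M=0\}\times\varepsilon^{-1}(\mathfrak n)$. By (2), $H\TT'\fM=\Sigma$. So $\sigma$ is a seed with support $\TT'\fM$.

A central monomial $z$ which is constant on this support involves only $y_1,\dots,y_r$. Suppose that it involves some $y_i$ with $i>e$, say with positive exponent. Let $a$ be the denominator of $z$, and $b=za$. Then $acb=bca$ for all $c\in A$. In the factor algebra given by (3), $a$ is a unit, and $ba^{-1}$ is a central non-unit. It lies in a maximal ideal, so $z$ is singular. Now apply Proposition \ref{seedquot}.
\end{proof}

\section{Standard quantized coordinate rings}\label{examples}

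We now check the hypotheses of Section \ref{orders} for the standard algebras, each graded by its usual torus. See \cite{BG} and \cite{LLR} for their definitions.

\begin{subsec}\label{list}
We consider the following algebras $B$, each quantizing the evident variety $V$.
\begin{enumerate}
\item[(a)] Polynomial and Laurent polynomial rings. Their twists are the quantum affine spaces and quantum tori.
\item[(b)] $\Oq(M_{m,n}(k))$, $\Oq(GL_n(k))$ and $\Oq(SL_n(k))$, for any $q\in\kx$.
\item[(c)] Quantum symplectic and Euclidean spaces, for $q^2\ne1$.
\item[(d)] $\Oq(G)$, for a connected, simply connected, semisimple group $G$, and its quantum Schubert cell algebras $U_q[w]$, with $V=k^{\ell(w)}$. Here $k=\mathbb C$. Either $q$ is not a root of unity, or its order is odd, greater than $1$, and prime to $3$ if $G$ has a factor $G_2$.
\item[(e)] CGL extensions of length $N$, with $V=k^N$.
\end{enumerate}
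The multiparameter algebras of \cite{AST} and \cite{HLT} are twists of algebras in this list.
\end{subsec}

\begin{subsec}\label{filtr}
Each $B$ is almost skew-commutative with homogeneous generators. For the iterated Ore extensions, give the successive variables rapidly increasing degrees. Inverting the central determinant, or setting it equal to $1$, preserves the property. For generic $\Oq(G)$, the required generators and degrees are those of \cite[Proposition I.8.17, Theorem I.8.18]{BG}. At a root of unity, $\Oq(G)$ is a finite module over a graded affine central subalgebra \cite{DL}. Give degree $1$ to the generators of that subalgebra, and one large degree to the module generators.

In case (e), and in cases (b)--(d) when $q$ is not a root of unity, $B$ has finitely many graded primes \cite{GL1}, \cite[Chapters II.4, II.5]{BG}. In the other cases $B$ is PI. This follows from the embeddings below, since the parameters of the quantum tori are powers of $q^{1/2}$.
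\end{subsec}

\begin{lemma}\label{verify}
The algebras in {\rm(a)--(d)} have contractions of type $(\dim V,e)$. Here $e=\dim V$ for Laurent polynomial rings, $e=1$ for $GL_n$, and $e=0$ otherwise.
\end{lemma}

\begin{proof}
Case (a) is clear. If $B$ is connected graded for a $\ZZ$-grading induced from $H$, any embedding as in Assumptions \ref{torus}(2) is a contraction with $r=0$. Note also that such an embedding over a Laurent polynomial ring in $q^{1/2}$ is a localization. It therefore gives an embedding for each specialization of $B$ that is a domain, and all our algebras are domains.

(b) We use Cauchon's quantum torus, with generators $t_{ij}$ (\cite{Cau}; see also \cite{Cas}). The product $t_{ij}t_{i+1,j+1}\cdots$, continued to the border of the matrix, is the quantum minor on the corresponding consecutive rows and columns. We take these minors as the $y$'s. The matrix $(X_{ij})$ of standard generators is recovered from $(t_{ij})$ by steps indexed by the positions $(\alpha,\beta)$ in lexicographic order. Step $(\alpha,\beta)$ replaces the current entry $x_{ij}$ by
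$$x_{ij}+x_{i\beta}\,t_{\alpha\beta}^{-1}\,x_{\alpha j}\qquad(i<\alpha,\ j<\beta).$$
These formulas are defined over $\ZZ[q^{\pm1}]$, so they give an embedding for every $q$. This deals with $M_{m,n}$.

For $GL_n$, take $r=n$ and $y_i=t_{ii}\cdots t_{nn}$ for $i\le n$, so that $y_1$ is the quantum determinant. Give $t_{ij}$ degree $(i-j)^2$. Since
$$(i-\beta)^2+(\alpha-j)^2-(\alpha-\beta)^2=(i-j)^2+2(\alpha-i)(\beta-j),$$
induction shows that $X_{ij}$ equals $t_{ij}$ plus terms of higher degree. This gives condition (1) of Definition \ref{contraction}, and (2) is clear. For (3), factor out all off-diagonal generators except $X_{i-1,i}$ and $X_{i,i-1}$. The $y_j$ with $j\le n$ and $j\ne i$ become units. The factor algebra maps onto $\Oq(SL_2(k))$, and $y_i$ maps to a diagonal generator, which is not a unit. For $SL_n$, set $y_1=1$ throughout.

(c) These algebras are connected graded. They have generators $x_i,x'_i$, with one more generator $x_0$ in odd dimension, and homogeneous normal elements $\Omega_i=\alpha_i\Omega_{i-1}+\beta_ix_ix'_i$ with $\beta_i\ne0$. Here $\Omega_0$ is $0$ or a multiple of $x_0^2$ (see \cite{Hor} and the presentations in \cite[Section 5]{Hay}). The $x_i$ and the $\Omega_i$ with $i\ge1$, together with $x_0$ if present, commute up to powers of $q$. With their inverses they generate an algebra containing $B$, which is a quantum torus of rank $\dim V$ by comparison of GK-dimensions.

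(d) By \cite[Theorem B]{GY2}, the integral form of $U_q[w]$ is a quantum cluster algebra over $\ZZ[q^{\pm1/2}]$, contained in the quantum torus of an initial cluster of homogeneous quantum minors. This deals with $U_q[w]$.

Let $\Delta_1,\dots,\Delta_r\in\Oq(G)$ be the principal quantum minors for the fundamental weights. By \cite[Section 4]{DL}, they generate an Ore set, and over $\mathbb Q[q^{\pm1}]$ the localization is a skew Laurent extension of $U^-\otimes U^+$ by the commuting elements $\Delta_i^{\pm1}$. Here $U^\pm$ are the integral Schubert cell algebras for the longest Weyl group element, and killing their augmentation ideals induces the restriction from $G$ to a maximal torus. Take $y_i=\Delta_i$ for $i\le r$. For the other $y$'s take the initial cluster variables of $U^\pm$, multiplied by enough $\Delta$'s to lie in $\Oq(G)$. Grade both $U^\pm$ positively by height, and give the $\Delta_i$ degree zero. Then (1) and (2) hold. For (3), restrict to the quantum Levi subgroup of the $i$-th simple root. There $\Delta_j$ is grouplike for $j\ne i$, hence a unit. But $\Delta_i$ restricts further to a diagonal generator of a quantum $SL_2$, so it is not a unit.
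\end{proof}

\begin{theorem}\label{main}
Let $B$ and $V$ be as in \S{\rm\ref{list}}, and let $A$ be any twist of $B$. Then $\prim A$ is a topological quotient of $V$, and $\spec A$ is a topological quotient of $\spec\calO(V)$.
\end{theorem}

\begin{proof}
Put $N=\dim V$. In cases (a)--(d), Theorem \ref{contractquot} applies by \S\ref{filtr} and Lemma \ref{verify}. A finite surjection is a topological quotient map, so it suffices to map $V$ finitely onto $(\kx)^e\times\Aff^{N-e}$. For $e=0$ this is Noether normalization (compare \cite[Proposition 1.6]{Bar}). For $GL_n$, use also that $GL_n\cong\kx\times SL_n$ as a variety. For tori there is nothing to do.

In case (e), $A$ is again a CGL extension, and Assumptions \ref{torus}(2) hold by \cite{GY1}. There are finitely many graded primes, so central monomials of degree zero are scalars, and $H$ is transitive on $\Sigma$. Hence any single point of $\Sigma$ supports a seed with $M=0$. By Proposition \ref{seedquot}, it suffices to show that each nonscalar central monomial $z$ is singular. Every nonzero graded prime of $A$ contains a homogeneous prime element \cite[Proposition 3.2]{LLR}. So the nonzero graded ideal $\{a\in A\mid za\in A\}$ contains a product $a$ of such elements; choose one with the fewest factors. If there are no factors, then $z$ is a central non-unit of $A$, since the units of $A$ are scalars, and so $z$ is singular. Otherwise, $a$ has a prime factor $c$, and $za\notin cA$ by minimality. Some primitive ideal then contains $a$ but not $za$, and again $z$ is singular.

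Finally, let $\pi:V\to\prim A$ be a topological quotient map. Extend it to a continuous map $\spec\calO(V)\to\spec A$ by sending an irreducible closed set $C$ to $\bigcap_{x\in C}\pi(x)$. As $A$ is Jacobson, a prime $P$ is the image of one of the components of $\{x\mid\pi(x)\supseteq P\}$. So the extension is surjective. If $Y\subseteq\spec A$ has closed preimage, then $Y\cap\prim A=Y'\cap\prim A$ for some closed $Y'\subseteq\spec A$. The preimages of $Y$ and $Y'$ are closed and have the same closed points. They are therefore equal, and $Y=Y'$.
\end{proof}

\section{Equivariance at roots of unity}

The maps of Goodearl and Letzter for quantum affine spaces are torus-equivariant, also at roots of unity of odd order. We finish by showing that this cannot be achieved for quantum matrices. Let $H=(\kx)^{2n}$ act on $\calO(M_n(k))$ and $\Oq(M_n(k))$ by rescaling rows and columns.

\begin{theorem}\label{noequiv}
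Let $n\ge2$, and let $q$ be a root of unity of odd order $\ell>1$. There is no continuous $H$-equivariant surjection $M_n(k)\to\prim\Oq(M_n(k))$.
\end{theorem}

\begin{proof}
Suppose that $\pi$ is such a map. For a central element $z$, let $\hat z(x)$ be the scalar congruent to $z$ modulo $\pi(x)$. The level sets of $\hat z$ are closed. If $z$ is homogeneous, then $\hat z$ transforms under $H$ like a polynomial of the same degree. By \cite[Section 7.2]{PW}, the elements $X_{ij}^\ell$ are central, and the quantum determinant $\Delta$ satisfies $\Delta^\ell=\det(X_{ij}^\ell)$.

Let $z=X_{ij}^\ell$. Multiply the rows of $x$ other than row $i$, and the columns other than column $j$, by $t\in\kx$. This does not change $\hat z$, and the limit at $t=0$ is $x_{ij}E_{ij}$. Since level sets are closed, $\hat z(x)=\hat z(x_{ij}E_{ij})=c_{ij}x_{ij}^\ell$ for a constant $c_{ij}$. Some primitive ideal does not contain $z$, so $c_{ij}\ne0$. Therefore
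$$\hat\Delta(x)^\ell=F(x):=\det(c_{ij}x_{ij}^\ell).$$

The form $F$ is squarefree, because no variable divides it and the entrywise $\ell$-th power map is \'etale off the coordinate hyperplanes. By Eisenstein's criterion, $x_0^{n\ell}-F$ is irreducible, and so the hypersurface $\{F=1\}$ is irreducible. On the other hand, this hypersurface is the disjoint union of the closed sets $\{\hat\Delta=\zeta\}$, for $\zeta^\ell=1$. These $\ell$ sets are all nonempty, since multiplying the first row by $\ell$-th roots of unity permutes them transitively. This is a contradiction.
\end{proof}

\end{document}
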